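# Regression after Record Linkage without a Model for the Non-Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two files are linked without unique identifiers, false links bias the estimated association between the variables exclusive to each file. Common corrections require known error rates, verified links, or a model for the non-links. We show that least squares over all candidate pairs, with signed weights that depend on the number of candidates, removes false links exactly, whatever their distribution. The weights can be learned from the unlabelled files. The resulting estimator is doubly robust: its bias is bounded by the product of the errors in two working models, one for missed links and one for false candidates. No procedure can improve on this product by more than a logarithmic factor. When neither model is available, the association is still identified, and its minimax risk is of order
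$$n^{-1/2}+\min\Big\{1,\frac{\Lambda}{\log n}\log\Big(e+\frac{\log n}{\Lambda}\Big)\Big\},$$
where $n$ is the file size and $\Lambda$ bounds the expected number of false candidates per record.

## 1 Introduction

Many studies in health and the social sciences need a covariate from one file and an outcome from another. Without unique identifiers, the files are joined on names, dates and addresses, which are shared by several people and recorded with error. Some true links are then missed, and some accepted links are false. Probabilistic linkage [1] ranks the possible links, but the quantity of scientific interest is usually a regression coefficient. Kamat and Gutman [2] review the methods for estimating it.

One class of methods corrects the analysis using link probabilities or error rates, which are supplied or estimated separately [3, 4]. A second class fits a mixture of true and false links, in which the two halves of a false link are independent [5, 6]. A third class places a joint Bayesian model on the linkage and the outcomes [7, 8, 9].

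Kamat, Shan and Gutman [10] note that blocking can make the exclusive variables associated among the non-links, and they add a parametric model for this association. They name erroneous and multi-pass blocking as open directions. A model for the non-links is hard to specify, because people who share a surname or a postal code resemble each other in many unrecorded ways. This raises a basic question. What can be learned about the true links if nothing is assumed about the false ones?

Two lines of work come closest. Blakely and Salmond [11] and Dasylva and coauthors [12, 13] write the number of candidates of a record as a Bernoulli true match plus a count of false matches. They fit homogeneous or finite mixture models to this count, to estimate error rates and population sizes. Ferman and Finamor [14] allow arbitrary false candidates when estimating a treatment effect. They rely on a known randomization, and on the true record always being among the candidates.

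In this article, we answer the question for observational data, any fixed blocking rule, and partially overlapping files. We give a doubly robust estimator that needs no verified links (Theorem 1). We show that the association is identified even when both working models fail (Theorem 2). We then bound the minimax risk from both sides, and determine its order when both types of error are unrestricted (Theorem 3). To our knowledge, these results are new.

Several of our tools are borrowed. The generating functional of one detection in Poisson clutter is standard in target tracking [15]. Alternating geometric weights go back to Good and Toulmin [16]. Double robustness comes from the missing data literature [17], where fitting one working model so as to balance the other is also known [18]. Lower bounds by moment matching with Gauss quadrature appear in [19].

Section 2 introduces the model, and Section 3 the estimator. Section 4 treats identification and minimax rates. Section 5 discusses limitations. The supplementary materials contain the proofs.

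## 2 Background

### 2.1 Data structure and notation

Let $\mathcal A$ and $\mathcal B$ be standard Borel spaces of possible records. A record contains the linking variables and the variables exclusive to its file. An entity is a pair $(a,b)$, where $a=\emptyset$ or $b=\emptyset$ if it is absent from file **A** or file **B**.

The entities form a Poisson process $\Pi$ with finite intensity $\nu$. Thus they are independent, and their total number is Poisson. We give $\nu$ no parametric form, so recording errors, file membership and outcomes may all be dependent. We observe the records $a_1,\dots,a_{n_A}$ and $b_1,\dots,b_{n_B}$, but not their pairing. Let $n=En_A$.

A *candidate rule* is a fixed measurable set $R\subset\mathcal A\times\mathcal B$. Examples are agreement on a blocking variable, a union of blocking passes, and a threshold on a fixed comparison score. The rule may miss true links. Write
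$$C(a)=\{b:(a,b)\in R\},\qquad S_i=\{j:b_j\in C(a_i)\},\qquad N_i=|S_i|.$$

### 2.2 Recall and false candidates

A *typical record* is obtained by drawing $(a,b)$ from $\nu(\cdot\mid a\ne\emptyset)$. Its candidate set $S$, of size $N$, contains $b$ if $b\in C(a)$. It also contains the records in $C(a)$ of an independent copy of $\Pi$. By the Mecke equation, $E\sum_i f(a_i,S_i)=nEf(a,S)$.

For a bounded function $v$ of a pair of records, define
$$p(a)=\Pr\{b\in C(a)\mid a\},\qquad \kappa_a(v)=E\{v(a,b)\mid a,\ b\in C(a)\},$$
$$\mu_a(v)=\int v(a,b')\,1\{b'\in C(a)\}\,d\nu(a',b'),\qquad \mu(a)=\mu_a(1).$$
We call $p(a)$ the *recall*. It accounts both for absence from file **B** and for blocking errors. The functional $\kappa_a$ describes the true link, and $\mu_a$ describes the false candidates. Throughout, we assume the following.

**(A1)** For all $a$ and $b$, we have $p(a)\ge p_0>0$, $\ \mu(a)\le\Lambda$, and $\nu\{(a',b'):b\in C(a')\}\le\Lambda$.

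Each record in either file therefore has at most $\Lambda$ false candidates on average. When $\Lambda$ is constant, a fixed fraction of the links may remain ambiguous however large the files are.

The true link and the false candidates are independent given $a$. Writing $p=p(a)$, this gives
$$E\Big[\prod_{b\in S}\{1+v(a,b)\}\,\Big|\,a\Big]=\{1+p\,\kappa_a(v)\}\,e^{\mu_a(v)}.\tag{1}$$
The second factor never vanishes. All our estimators use the zeros or the sign of the first.

## 3 Doubly Robust Regression over Candidate Pairs

### 3.1 Theoretical insights

We take $0^0=1$. A term that contains an empty sum or a zero coefficient is zero.

**Proposition 1.** *Let $t$ be real, let $r=1-t$, and let $\psi$ be bounded. With $p=p(a)$ and $\mu=\mu(a)$,*
$$E[r^N\mid a]=(1-tp)e^{-t\mu},\tag{2}$$
$$E\Big[r^{N-1}\sum_{b\in S}\psi(a,b)\,\Big|\,a\Big]=e^{-t\mu}\{p\,\kappa_a(\psi)+(1-tp)\,\mu_a(\psi)\}.\tag{3}$$

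At $t=1/p$, the false candidates enter (3) only through a positive factor. This cancellation does not depend on the Poisson model. Fix $k\ge1$ false candidates with arbitrary values, and give each candidate a weight $W(N)$. The mean weight of a false candidate is $(1-p)W(k)+pW(k+1)$. It vanishes for every $k$ exactly when $W(N)$ is proportional to $(1-1/p)^{N-1}$.

For example, let $p=0.8$ and $\mu=1$. Suppose that the mean outcome is $0.5$ among true links and $0.2$ among false candidates. By (3), averaging over all candidates ($t=0$) has limit $0.33$. Keeping only records with a unique candidate ($t=1$) has limit $0.44$. The weights $1,-1/4,1/16,\dots$ give exactly $0.5$.

### 3.2 Estimation

Let $y=y(a,b)$ be an outcome and $x=x(a,b)$ a covariate vector. The covariates may come from either file. We assume that the regression holds among the true links captured by the rule.

**(A2)** $\kappa_a\{x(y-x^T\beta)\}=0$ for almost every $a$.

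The recall is unknown, but (2) supplies a loss function for it. The function $\ell_a(t)=E[(1-t)^{N+1}/(N+1)\mid a]$ has derivative $(tp-1)e^{-t\mu}$. It is minimized at $t=1/p(a)$, whatever the false candidates are.

Choose a vector of features $h=h(a)$ and a compact convex set $\Gamma$. The estimator has two steps:
$$\hat\gamma=\arg\min_{\gamma\in\Gamma}\sum_i\frac{(1-h_i^T\gamma)^{N_i+1}}{N_i+1},\qquad \hat r_i=1-h_i^T\hat\gamma,$$
$$\hat\beta=\Big(\sum_i\hat r_i^{N_i-1}\sum_{j\in S_i}x_{ij}x_{ij}^T\Big)^{-1}\sum_i\hat r_i^{N_i-1}\sum_{j\in S_i}x_{ij}y_{ij}.\tag{4}$$
We set $\hat\beta=0$ if the matrix is singular.

The features define two working models. The first states that $1/p(a)$ is linear in $h(a)$. The second states that $u(a)=\mu_a\{x(y-x^T\beta)\}$, the expected residual total of the false candidates, is linear in $h(a)$. Their errors are
$$\eta_n=\inf_{\gamma\in\Gamma}\|1/p-h^T\gamma\|_{L^2},\qquad \zeta_n=\inf_{D}\|u-Dh\|_{L^2},$$
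where $D$ ranges over matrices.

### 3.3 Inference with linked files

We let $n\to\infty$, allowing the record spaces, $\nu$ and $R$ to change with $n$. The dimensions, $\Gamma$, $p_0$, $\Lambda$, and bounds on $x,y,h,\beta$ stay fixed. Let $\ell(\gamma)=E\ell_a(h^T\gamma)$. We use a regularity condition of the usual kind.

**(A3)** For some $c>0$, there is a point $\gamma_n$ whose $c$-neighbourhood lies in $\Gamma$, such that $\ell(\gamma)-\ell(\gamma_n)\ge c\|\gamma-\gamma_n\|^2$ on $\Gamma$. With $r=1-h^T\gamma_n$, the singular values of $J=E[r^{N-1}\sum_Sxx^T]$ are at least $c$.

Section S2 checks (A3) when the recall model is correct. It also checks it for categorical covariates with arbitrary recall, when $\mu(a)$ is constant within categories.

Define $\beta_n=J^{-1}E[r^{N-1}\sum_Sxy]$, and
$$U_0=hr^N,\qquad U_1=r^{N-1}\sum_Sx(y-x^T\beta_n),\qquad f=J^{-1}(U_1-BH^{-1}U_0).$$
Here $H=E[Nr^{N-1}hh^T]$ and $B=E[(N-1)r^{N-2}\sum_Sx(y-x^T\beta_n)h^T]$. Let $\hat f$ be $f$ with estimates and sample averages substituted.

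Records are dependent, because they share candidates. For a scalar function $g(a,S)$, put $g_i=g(a_i,S_i)$ and $g_i^{-j}=g(a_i,S_i\setminus\{j\})$. We use the record-deletion variance
$$V[g]=2\sum_i\max\Big\{g_i^2,\ \max_{j\in S_i}(g_i^{-j})^2\Big\}+2\sum_j\Big\{\sum_{i:\,j\in S_i}(g_i-g_i^{-j})\Big\}^2 .$$

**Theorem 1.** *Assume (A1)–(A3), and fix a vector $\omega$.*

*(a) $\|\beta_n-\beta\|\le C\,\eta_n\zeta_n$, where $C$ does not depend on $n$.*

*(b) The sequence $\sigma_n^2=n^{-1}\mathrm{Var}(\sum_i\omega^Tf_i)$ is bounded. Along any subsequence on which $\sigma_n^2\to\sigma^2$,*
$$\sqrt n\,\omega^T(\hat\beta-\beta_n)\Rightarrow N(0,\sigma^2).$$

*(c) If $\eta_n\zeta_n=o(n^{-1/2})$ and $\liminf E(\omega^Tf)^2>0$, then the interval*
$$\omega^T\hat\beta\pm z_{1-\alpha/2}\,V[\omega^T\hat f]^{1/2}/n_A$$
*covers $\omega^T\beta$ with limiting probability at least $1-\alpha$.*

Thus a correct recall model gives root-$n$ inference under any distribution of the non-links that satisfies (A1). A correct model for the false candidates gives root-$n$ inference under any recall function that satisfies (A1) and (A3). The analyst need not know which model is correct.

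Part (b) does not use (A2). Suppose that (A2) fails but the recall model is correct. By (3), $\beta_n$ is then the least squares projection among the captured true links, with positive weights $e^{-\mu(a)/p(a)}$.

## 4 Limits of Estimation without Working Models

### 4.1 Identification

We now let both the recall and the false candidates vary arbitrarily between records. Let $y\in[0,1]$, and let $e_k$ be the elementary symmetric polynomial of degree $k$. For $K\ge1$ and $s\in[0,1]$, define
$$Q_K(s)=\sum_{k=0}^K\frac{K!}{(K-k)!\,(2\Lambda)^k}\;e_k\big(y(a,b)-s:\ b\in S\big).$$

**Theorem 2.** *Assume (A1). Suppose that $\kappa_a(y)=\theta(w)$, where $w=w(a)$ is observed and the function $\theta$ is unknown. Let $\theta_K(w)$ be the infimum of the $s\in[0,1]$ with $E[Q_K(s)\mid w]<0$, or $1$ if there is no such $s$. Then, almost surely,*
$$\theta(w)\le\theta_K(w)\le\theta(w)+\frac{4\Lambda}{Kp_0}.$$
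*In particular, $\theta$ is identified by the distribution of a typical record and its candidates.*

Taking $y$ to be an indicator shows that the whole conditional distribution of the outcome is identified, provided it depends on $a$ only through $w$.

### 4.2 Blocking errors that depend on the outcome

Captured links are unrepresentative if blocking errors depend on the outcome. Two blocking passes can correct this, by the classical dual-system argument. Let $R=R_1\cup R_2$ and $I_k=1\{(a,b)\in R_k\}$.

**Corollary 1.** *Assume (A1). Among entities in both files, suppose that the law of $(y,I_1,I_2)$ given $a$ depends only on $w$. Suppose also that $I_1$ and $I_2$ are independent given $(w,y)$, with positive success probabilities that may depend arbitrarily on $(w,y)$. Then the law of $y$ given $w$, among all entities in both files, is identified.*

### 4.3 Minimax rates

Consider one covariate stratum, so that $y\in[0,1]$ and $\kappa_a(y)=\theta$ for all $a$. Fix $p_0\in(0,1)$. Let $n\ge3$, $\ 0<\Lambda\le n$, $\ 0\le\eta\le1-p_0$, and $0\le\zeta\le\Lambda$.

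Let $\mathcal M$ be the class of such intensities $\nu$ for which:

- (A1) holds and $En_A\ge n$;
- $p(a)$ ranges over an interval of length at most $\eta$;
- $\mu(a)$ and $\mu_a(y)$ each range over an interval of length at most $\zeta$.

Let $\mathcal R$ be the supremum, over record spaces, outcomes and candidate rules, of $\inf_{\hat\theta}\sup_{\nu\in\mathcal M}E|\hat\theta-\theta|$. The infimum is over all functions of the two complete files. Put $\rho_n(0)=0$ and
$$\rho_n(z)=\min\Big\{1,\ \frac z{\log n}\log\Big(e+\frac{\log n}z\Big)\Big\}.$$

**Theorem 3.** *There are constants $c,C>0$, depending only on $p_0$, such that the following hold.*

*(a) $\mathcal R\ge c\{n^{-1/2}+\eta\,\rho_n(\zeta)\}$. This holds already for exact blocking, a binary outcome, and files of expected size at most $3n$.*

*(b) If $\Lambda\le\Lambda_0$, take estimator (4) with $x=h=1$ and $\Gamma=[0,2/p_0]$, truncated to $[0,1]$. Its risk on $\mathcal M$ is at most $C'(n^{-1/2}+\eta\zeta)$, where $C'$ depends only on $p_0$ and $\Lambda_0$.*

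*(c) $\mathcal R\le C\{n^{-1/2}+\rho_n(\Lambda)\}$.*

The choice $\eta=1-p_0$ and $\zeta=\Lambda$ leaves both types of error restricted only by (A1). Parts (a) and (c) then give
$$\mathcal R\asymp n^{-1/2}+\rho_n(\Lambda).$$
In this class, uniformly consistent estimation is possible if and only if $\Lambda=o(\log n)$.

For bounded $\Lambda$, we have $\rho_n(\zeta)\gtrsim\zeta\log\log n/\log n$. The doubly robust estimator is therefore always within a factor $O(\log n/\log\log n)$ of optimal. It is rate optimal if $\eta\zeta=O(n^{-1/2})$, or if $\zeta$ is polynomially small. For fixed $\eta,\zeta,\Lambda$, there is a dichotomy:
$$\mathcal R\asymp n^{-1/2}\quad\text{if }\eta\zeta=0,\qquad\qquad \mathcal R\asymp\frac{\log\log n}{\log n}\quad\text{if }\eta\zeta>0.$$

The same rates hold for a difference between two strata, such as a risk difference. For the upper bounds, treat each stratum separately. For the lower bound, add a second stratum with a known law in separate blocks.

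## 5 Discussion

The bias from false links arises from two sources of unmodelled variation acting together: variation in recall and variation in the false candidates. Modelling either one suffices for root-$n$ inference. If neither is modelled, the association is identified, but only at a logarithmic rate. The lower bound applies to every procedure, including joint Bayesian ones. Any faster guarantee must come from further assumptions.

Our results require independent entities and no duplicates within a file. Relatives who enter the files together would violate independence. The interval in Theorem 1 is conservative, and our variance bounds grow exponentially with $\Lambda$. The estimator in Theorem 3(c) uses $\Lambda$ and is mainly of theoretical interest. For intermediate $\eta$ and $\zeta$, a logarithmic gap remains between the bounds. We have not studied finite-sample performance numerically.

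# Supplementary Materials

## S1 Sums over candidate sets

We use two standard facts [20, Chapters 4 and 18]. The *Mecke equation* states that, for nonnegative or integrable $F$,
$$E\sum_{e_1,\dots,e_k\in\Pi}^{\ne}F(e_1,\dots,e_k,\Pi)=\int EF\Big(e_1,\dots,e_k,\Pi+\sum_l\delta_{e_l}\Big)\,d\nu^k .$$
The sum is over distinct points, and points with equal values count as distinct. The *Poincaré inequality*, combined with the Mecke equation, states that every square-integrable $F$ satisfies
$$\mathrm{Var}\,F\le E\sum_{e\in\Pi}\{F(\Pi)-F(\Pi-\delta_e)\}^2.$$

Let $Z\sim\mathrm{Poisson}(\Lambda)$.

**Lemma 1.** *Suppose that $|g(a,S)|\le\bar g(|S|)$, where $\bar g$ is nondecreasing and grows at most exponentially. Put*
$$\bar V=2\sum_i\bar g(N_i)^2+8\sum_j\Big\{\sum_{i:\,j\in S_i}\bar g(N_i)\Big\}^2.$$
*Then $V[g]\le\bar V$ and, for an absolute constant $C$,*
$$\mathrm{Var}\sum_ig_i\le EV[g]\le E\bar V\le Cn(1+\Lambda)^2\,\|\bar g(Z+2)\|_4^2 .$$

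*Proof.* Let $d_j=\sum_{i:j\in S_i}(g_i-g_i^{-j})$. Delete an entity with records $i$ and $j$. The sum $\sum_kg_k$ decreases by $g_i+d_j$ if $j\notin S_i$, and by $g_i^{-j}+d_j$ if $j\in S_i$. For an entity with one record, it decreases by $g_i$ or by $d_j$. Each record belongs to exactly one entity, so the Poincaré inequality bounds the variance by $EV[g]$. The bound $V[g]\le\bar V$ is immediate.

Let $N_j^*=|\{i:j\in S_i\}|$. By Cauchy–Schwarz, the second sum in $\bar V$ is at most $\sum_i\sum_{j\in S_i}N_j^*\bar g(N_i)^2$. Apply the Mecke equation to this expression. The entity of $i$ ranges over a set of measure $n$. The entity of $j$ is either the same one, or ranges over a set of measure at most $\Lambda$.

After these entities are inserted, $N_i$ and $N_j^*$ are each stochastically at most $Z+2$. The expectation is therefore at most $n(1+\Lambda)\|Z+2\|_2\|\bar g(Z+2)\|_4^2$. The first sum in $\bar V$ has mean at most $nE\bar g(Z+1)^2$. ∎

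Call $g$ *regular* if $|g(a,S)|\le A^{1+|S|}$ for some $A\ge1$ that does not depend on $n$.

**Lemma 2.** *Let $\Lambda$ be fixed, let $g$ be regular, and let $F=\sum_ig_i$.*

*(a) If $n^{-1}\mathrm{Var}\,F\to\sigma^2$, then $n^{-1/2}(F-EF)\Rightarrow N(0,\sigma^2)$.*

*(b) $V[g]-EV[g]=o_P(n)$.*

*Proof.* Call two entities adjacent if the **B**-record of one is a candidate for the **A**-record of the other. By (A1), the entities adjacent to a given one have measure at most $2\Lambda$.

A *connected sum* is a sum of a bounded kernel over tuples of distinct entities, of fixed length. The kernel must vanish unless the tuple is connected under adjacency and contains an **A**-record.

We first show that every joint cumulant of connected sums is $O(n)$. By the Mecke equation, a product moment is a sum of integrals, one for each way of identifying arguments of different factors. Each integral factorizes over the groups of factors that are tied together. By the moment–cumulant relation, the joint cumulant is the sum of the integrals in which all factors are tied together. In such an integral, the merged arguments form a connected tuple. Integrate along a spanning tree rooted at an entity with an **A**-record. The root contributes $n$ and each edge at most $2\Lambda$, which proves the claim.

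By Möbius inversion, $g(a,S)=\sum_{T\subset S}\tilde g(a,T)$ with $|\tilde g(a,T)|\le A(1+A)^{|T|}$. Let $g^K$ keep the terms with $|T|\le K$, and let $F^K=\sum_ig^K_i$. Then
$$|g-g^K|\le A(2+A)^{|S|}\,1\{|S|>K\}.$$
Lemma 1 gives $\mathrm{Var}(F-F^K)\le EV[g-g^K]\le n\epsilon_K$, where $\epsilon_K\to0$ and $\epsilon_K$ does not depend on $n$.

(a) Each $F^K$ is a finite sum of connected sums. Hence the cumulants of $n^{-1/2}F^K$ of order three or more tend to zero. Given any subsequence, pass to a further one along which $n^{-1}\mathrm{Var}F^K\to\sigma_K^2$ for every $K$. Then $n^{-1/2}(F^K-EF^K)\Rightarrow N(0,\sigma_K^2)$ and $|\sigma_K-\sigma|\le\epsilon_K^{1/2}$. Let $K\to\infty$.

(b) The map $g\mapsto V[g]^{1/2}$ is a seminorm, so $E|V[g]-V[g^K]|\le Cn\epsilon_K^{1/2}$. The first sum in $V[g^K]$ has variance $O(n)$ by Lemma 1. The second sum expands into finitely many connected sums, so it also has variance $O(n)$. Apply Chebyshev's inequality, and let $K\to\infty$. ∎

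## S2 Proofs of Proposition 1 and Theorem 1

**Proposition 1.** Put $v=-t+s\psi$ in (1). Setting $s=0$ gives (2). Differentiating at $s=0$ gives (3). ∎

**Theorem 1(a).** We have
$$\ell_a(t)-\ell_a(1/p)=\int_{1/p}^tp\,(s-1/p)\,e^{-s\mu}\,ds.\tag{5}$$
For bounded $t$, this lies between two positive constant multiples of $(t-1/p)^2$. Let $t=h^T\gamma_n$. Since $\gamma_n$ minimizes $\ell$, it follows that $\|1-tp\|_{L^2}\le C\eta_n$.

The point $\gamma_n$ is interior, so $EU_0=E[h(1-tp)e^{-t\mu}]=0$. Apply (3) with $\psi=x(y-x^T\beta)$, and use (A2). For every matrix $D$,
$$J(\beta_n-\beta)=E[e^{-t\mu}(1-tp)\,u]=E[e^{-t\mu}(1-tp)(u-Dh)].$$
Cauchy–Schwarz and (A3) complete the proof.

**Theorem 1(b).** The summands in the loss and in the normal equations are regular, uniformly over $\gamma\in\Gamma$ and bounded coefficients. So are their derivatives in the parameters, of any fixed order.

By Lemma 1, each sum divided by $n$ differs from its mean by $O_P(n^{-1/2})$ at every fixed parameter value. The Lipschitz constants of these averages have bounded means, so the differences tend to zero uniformly. Condition (A3) then gives $\hat\gamma-\gamma_n\to0$ and $\hat\beta-\beta_n\to0$ in probability.

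The matrix $H$ is the Hessian of $\ell$ at $\gamma_n$, so its eigenvalues are at least $2c$. With probability tending to one, $\hat\gamma$ is interior and solves $\sum_ih_i\hat r_i^{N_i}=0$. Since $EU_0=EU_1=0$, Taylor expansion of the two estimating equations gives
$$\hat\gamma-\gamma_n=H^{-1}n^{-1}\sum_iU_{0i}+o_P(n^{-1/2}),$$
$$J(\hat\beta-\beta_n)=n^{-1}\sum_iU_{1i}-B(\hat\gamma-\gamma_n)+o_P(n^{-1/2}).$$
Hence $\hat\beta-\beta_n=n^{-1}\sum_if_i+o_P(n^{-1/2})$, where $f$ is regular and has mean zero. Lemmas 1 and 2(a) give the claim.

**Theorem 1(c).** The plug-in quantities are consistent. Thus $|\omega^T(\hat f-f)|\le o_P(1)A^{1+|S|}$, uniformly in $(a,S)$. The bound by $\bar V$ in Lemma 1 gives $V[\omega^T(\hat f-f)]=o_P(n)$.

By the seminorm property and Lemma 2(b),
$$V[\omega^T\hat f]/n=\tau_n^2+o_P(1),\qquad \tau_n^2=EV[\omega^Tf]/n.$$
Lemma 1 and the definition of $V$ give $\tau_n^2\ge\max\{\sigma_n^2,\,2E(\omega^Tf)^2\}$. Since $n_A/n\to1$ in probability, the coverage follows from (a) and (b) along subsequences. ∎

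**Checking (A3).** Suppose that $1/p=h^T\gamma_n$, with $\gamma_n$ bounded away from the boundary of $\Gamma$. Suppose also that the eigenvalues of $Ehh^T$ and $E\kappa_a(xx^T)$ are bounded below. Then (5) gives quadratic growth, and (3) gives $J=E[pe^{-\mu/p}\kappa_a(xx^T)]$. So (A3) holds.

Alternatively, let $x=h$ be the indicators of categories whose probabilities are bounded below. Suppose that $\mu$ is constant within categories. In a category with mean recall $\bar p$, the mean loss has derivative $(t\bar p-1)e^{-t\mu}$. The corresponding entry of the diagonal matrix $J$ is the category probability times $\bar pe^{-\mu/\bar p}$. So (A3) holds whenever the vector of values $1/\bar p$ is bounded away from the boundary of $\Gamma$.

## S3 Proofs of Theorem 2 and Corollary 1

**Theorem 2.** Put $z=\mu_a(y-s)$, so that $|z|\le\Lambda$. Take $v=\tau(y-s)$ in (1), and compare powers of $\tau$. This gives
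$$E[k!\,e_k\mid a]=z^k+kp(\theta-s)z^{k-1}.$$
By the binomial theorem,
$$E[Q_K(s)\mid a]=\Big(1+\frac z{2\Lambda}\Big)^{K-1}\Big\{1+\frac z{2\Lambda}+\frac{Kp(\theta-s)}{2\Lambda}\Big\}.$$
Since $1+z/(2\Lambda)\in[1/2,3/2]$, we obtain
$$E[Q_K(s)\mid a]\ge2^{-K}\ \text{ if }s\le\theta,\qquad E[Q_K(s)\mid a]\le-2^{-K}\ \text{ if }s\ge\theta+\frac{4\Lambda}{Kp_0}.\tag{6}$$
Average over $a$ given $w$. ∎

**Corollary 1.** Apply Theorem 2 to indicator functions of $(y,I_1,I_2)$. This identifies their joint law given $w$, among the captured true links.

Fix $w$. Let $F$ be the target law, and let $m_k(y)$ be the success probabilities. Up to a common constant, we know the three measures $m_1F$, $m_2F$ and $m_1m_2F$. The density of the first with respect to the third is $1/m_2$. Multiplying the second by this density and normalizing recovers $F$. ∎

## S4 Proof of Theorem 3

In the upper bounds, we may apply Lemma 1 with $En_A$ in place of $n$. Larger values of $En_A$ only improve the bounds, so we write $n$ for both.

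### S4.1 The lower bound (a)

Let $\mathcal A=\{1,\dots,M\}$ and $\mathcal B=\{1,\dots,M\}\times\{0,1\}$, where the last coordinate is $y$. Two records are candidates when they lie in the same block. We use Le Cam's bound: if two priors have values of $\theta$ that differ by $2\delta$, and their data distributions are within $1/2$ in total variation, then the minimax risk is at least $\delta/2$.

*The term $n^{-1/2}$.* Let $m=\min(\Lambda,1)$ and $M=\lceil n/m\rceil$. In each block, use only entities present in both files, with intensity $m$. Take $\theta=1/2\pm\delta$. Even if the links are revealed, the Kullback–Leibler divergence is $O(n\delta^2)$. Choosing $\delta=c\,n^{-1/2}$ gives the bound.

*Construction for the second term.* Assume $\eta\zeta>0$. Let $k\ge16\zeta$ be a positive integer. Let $\xi$ follow the $k$-point Gauss–Hermite quadrature rule. It is symmetric, and its first $2k-1$ moments equal those of a standard normal variable $\xi_0$. Its values are the eigenvalues of a tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{k-1}$. Hence $|\xi|\le2\sqrt k$. Put
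$$m=\frac\zeta2,\quad M=\Big\lceil\frac nm\Big\rceil,\quad\sigma_1=\frac{\eta\zeta}{8\sqrt k},\quad\sigma_2=\frac{\zeta}{16\sqrt k},\quad\delta=\frac{\sigma_1\sigma_2}m=\frac{\eta\zeta}{64k}.$$

Under hypothesis $\pm$, draw an independent $\xi$ for each block, and use the following intensities.

- Entities in both files have intensity $m$, and a fraction $\theta_\pm=1/2\mp\delta$ of them have $y=1$.
- All **A**-records together have intensity $m(1+\eta/2)+\sigma_1\xi$, which lies in $[m,m(1+\eta)]$.
- All **B**-records with $y=1$ have intensity $\zeta/2\pm\sigma_2\xi$, and those with $y=0$ have intensity $\zeta/2\mp\sigma_2\xi$.

Each of the last two intensities is at least $3\zeta/8$, which exceeds the corresponding linked intensity. The remainders can therefore be assigned to entities present in one file only.

The recall lies in $[1-\eta,1]$. Also $\mu(a)=\zeta$, and $\mu_a(y)$ varies by at most $\zeta/4$. Both files have intensity at most $\zeta\le\Lambda$ per block, and expected size between $n$ and $3n$. Every realization thus belongs to $\mathcal M$.

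*Distance between the hypotheses.* The data in a block are three counts: the **A**-records, and the **B**-records with $y=0$ and with $y=1$. Evaluate their generating function at $(1+s_A,1+s_0,1+s_1)$. Put $d=s_1-s_0$ and $\bar s=(s_0+s_1)/2$. The generating function equals
$$\Phi_\pm=\Phi_0\;e^{\mp\sigma_1\sigma_2s_Ad}\;E\,e^{\xi\alpha_\pm},$$
where
$$\alpha_\pm=\sigma_1s_A\pm\sigma_2d,\qquad\Phi_0=\exp\{m(1+\eta/2)s_A+\zeta\bar s+ms_A\bar s\}.$$
If $\xi$ is replaced by $\xi_0$, both $\Phi_+$ and $\Phi_-$ become $\Phi_0\exp\{(\sigma_1^2s_A^2+\sigma_2^2d^2)/2\}$.

Let $\|\cdot\|$ be the sum of the absolute coefficients of a power series in $1+s_A$, $1+s_0$ and $1+s_1$. This norm is submultiplicative, and $\|\Phi_+-\Phi_-\|$ is twice the total variation distance for one block. The function $\Phi_0$ is a probability generating function, so $\|\Phi_0\|=1$. Also $\|s_A\|=\|d\|=2$, so $\|\alpha_\pm\|\le\zeta/(2\sqrt k)$.

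Moment matching and the inequality $j!\ge(j/e)^j$ give
$$\|Ee^{\xi\alpha_\pm}-Ee^{\xi_0\alpha_\pm}\|\le\sum_{j\ge k}\Big\{\frac{\zeta^{2j}}{(2j)!}+\frac{(\zeta^2/8k)^j}{j!}\Big\}\le2\sum_{j\ge k}\Big(\frac{2\zeta}k\Big)^{2j}\le3\Big(\frac{2\zeta}k\Big)^{2k}.$$
Moreover, $\|e^{\mp\sigma_1\sigma_2s_Ad}\|\le e^{\zeta^2/(32k)}\le(3/2)^{2k}$. The total variation distance for one block is therefore at most $3(3\zeta/k)^{2k}$. The blocks are independent and $M\le3n/\zeta$, so the distance for the full data is at most $27n(3\zeta/k)^k$.

*Choice of $k$.* Put $\tau=(\log n)/\zeta$ and $L=\log(e+\tau)$. Take $k=\lceil16\max\{\zeta,(\log n)/L\}\rceil$. Since $L\le(e+\tau)^{1/2}$,
$$\frac k{3\zeta}\ge5\max\{1,\tau/L\}\ge(e+\tau)^{1/2}=e^{L/2}.$$
The distance is thus at most $27ne^{-kL/2}\le27n^{-7}<1/2$. Le Cam's bound gives
$$\mathcal R\ge\delta/2\ge c\,\eta\min\{\zeta,\ 1,\ \zeta L/\log n\}.$$
If $L\le\log n$, the right side is $c\,\eta\rho_n(\zeta)$. Otherwise $\tau>n-e$, so $\rho_n(\zeta)\le(\log n)/(n-e)\le Cn^{-1/2}$, and the first term suffices. ∎

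### S4.2 The upper bound (b)

We may assume $\eta\zeta\le p_0^2$, since the risk is at most one. For $t\in[0,2/p_0]$ and $r=1-t$, let $\hat G(t)$, $\hat T(t)$ and $\hat J(t)$ be $n^{-1}$ times the sums of
$$r^{N_i},\qquad r^{N_i-1}\sum_{j\in S_i}y_{ij},\qquad N_ir^{N_i-1}.$$
Let $G,T,J$ be their means. Before truncation, the estimator is $\hat T(\hat t)/\hat J(\hat t)$, where $\hat t=\hat\gamma$.

Let $\Delta$ be the largest deviation of these three functions from their means, over all $t$. The supremum of a function is at most its absolute value at zero plus the integral of its absolute derivative. Lemma 1 therefore gives $E\Delta\le C'n^{-1/2}$.

The derivative of the empirical loss is $-n\hat G$. By (2), $G(0)=1$ and $G(2/p_0)\le-e^{-2\Lambda_0/p_0}$. So if $\Delta$ is below a small constant $\Delta_0$, then $\hat t$ is interior. In that case $\hat G(\hat t)=0$ and $|G(\hat t)|\le\Delta$.

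Fix $t$, and put $W=Ee^{-t\mu}\in[e^{-2\Lambda_0/p_0},1]$. Let $E_*$ and $\mathrm{Cov}_*$ refer to the law of $a$ reweighted by $e^{-t\mu}/W$. For any function $v(a)$,
$$E[e^{-t\mu}(1-tp)v]=-tW\,\mathrm{Cov}_*(p,v)+G(t)\,E_*v .$$
A covariance is at most one quarter of the product of the two ranges. Apply this with $v=\mu$ and with $v=\mu_a(y)-\theta\mu$. By (3), at $t=\hat t$,
$$J\ge Wp_0/2-\Lambda_0\Delta,\qquad|T-\theta J|\le\eta\zeta/p_0+\Lambda_0\Delta .$$
For $\Delta_0$ small enough, the error is therefore at most $C'(\eta\zeta+\Delta)$ when $\Delta\le\Delta_0$. Otherwise it is at most $1\le\Delta/\Delta_0$. Take expectations. ∎

### S4.3 The upper bound (c)

Put $L=\log\{e+(\log n)/\Lambda\}$ and $K=\lfloor(\log n)/(10L)\rfloor$. We distinguish three cases.

*Case $K<\Lambda$ and $\Lambda\ge1$.* Here $\rho_n(\Lambda)\ge1/20$, and the bound is trivial.

*Case $K=0$ and $\Lambda<1$.* Here $\rho_n(\Lambda)\ge\Lambda/10$. Use $\hat T(0)/\hat J(0)$, truncated to $[0,1]$. By (3), $J(0)\ge p_0$ and $|T(0)-\theta J(0)|\le\Lambda$. By Lemma 1, the risk is at most $C(\Lambda+n^{-1/2})$.

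*Case $K\ge\max(1,\Lambda)$.* Consider the multiples of $\Lambda/K$ in $[0,1]$. There are at most $2K/\Lambda$ of them. Let $\tilde\theta$ be the smallest such $s$ with $\sum_iQ_{K,i}(s)<0$, or $1$ if there is none.

Since $|e_k|\le N^k/k!$, we have $|Q_K(s)|\le\bar g(N)$, where $\bar g(N)=\{1+N/(2\Lambda)\}^K$.

For an integer $q\ge1$, the moment $EZ^q$ is the sum of $\Lambda^l$ over all partitions of a $q$-element set, where $l$ is the number of parts. At most $\binom ql q^{q-l}$ partitions have $l$ parts. Hence $\|Z\|_q\le\Lambda+q$, and
$$\|\bar g(Z+2)\|_4^2\le\Big(1+\frac{\Lambda+4K+2}{2\Lambda}\Big)^{2K}\le\Big(\frac{5K}\Lambda\Big)^{2K}.$$

Consider a grid point covered by either case of (6). By Lemma 1 and Chebyshev's inequality, the sum has the wrong sign with probability at most $C(1+\Lambda)^2(10K/\Lambda)^{2K}/n$. If no such sign is wrong, then $0\le\tilde\theta-\theta\le(4/p_0+1)\Lambda/K$. A union bound gives
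$$E|\tilde\theta-\theta|\le C\,\frac\Lambda K\Big\{1+\frac{(1+\Lambda)^2}{n}\Big(\frac{10K}\Lambda\Big)^{4K}\Big\}.$$

We have $\log(10K/\Lambda)\le L$, so $(10K/\Lambda)^{4K}\le n^{0.4}$. Also $\Lambda\le K\le\log n$. The expression in braces is therefore bounded. Finally, $\Lambda/K\le20\Lambda L/\log n$ and the risk is at most one, so the risk is at most $C\rho_n(\Lambda)$. ∎
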